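\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,cite,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{\arabic{enumi})}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
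\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hN}{\widehat{N}}

\begin{document}
\title{Symmetries of Analytic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe how an analytic submanifold $S$ of any dimension can overlap its own translates under an arbitrary analytic Lie group action. Call $S$ discretely generated if its symmetry group acts properly discontinuously on its maximal analytic extension, which is then tiled by the translates of a single cell.
\begin{itemize}
\item[$-$] With no assumption on the action, $S$ is discretely generated or has a hidden continuous symmetry, i.e., is locally tangent to a non-vanishing vector field that normalizes the action. Near a generic point, congruent points differ only in the direction of these fields.
\item[$-$] For proper and for algebraic actions, $S$ is either discretely generated or exponential. This includes the Poincar\'e, conformal and projective groups.
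\end{itemize}
Hanusch proved such a dichotomy for curves under regular actions. We show that regularity no longer suffices for surfaces, and we solve his problem of decomposing curves with singular points. Finally, we apply the method to analytic pseudo-Riemannian manifolds. If there is no local Killing field, or if the manifold is simply connected and its Killing algebra has trivial centre, then there is a canonical maximal analytic extension, and it is a Hausdorff orbifold.
\end{abstract}
\tableofcontents

\section{Introduction}
To reduce loop quantum gravity or string theory by a symmetry group, one has to know how that group moves the extended objects of the theory: edges, flux surfaces, worldsheets and branes. Each overlap of such an object with one of its own translates imposes a relation on the invariant holonomies or fluxes along it. For analytic curves, the possible overlaps were determined by Hanusch \cite{HaThesis,Ha,HaDeco} and Fleischhack \cite{Fl}. According to \cite{Ha}, an analytic curve under a \emph{regular} action is either an orbit of a one-parameter subgroup or free. Under a \emph{sated} action, a free immersive curve is built from the translates of one block by shifts or flips.\footnote{An action is sated if $g_n\cdot y\to x$ and $g_n\cdot z\to x$ never hold for three distinct points $x,y,z$. It is regular if, in addition, each sequence $g_n\notin G_x$ with $g_n\cdot x\to x$ acquires a convergent subsequence after multiplication on both sides by suitable elements that fix $G\cdot x$ pointwise.}

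Three restrictions remain. The objects are one-dimensional. Curves with singular points are not decomposed. Finally, satedness excludes every group that can contract a segment, such as the Poincar\'e group. We treat all dimensions and all analytic actions, as well as singular curves.

Let a Lie group $G$ act analytically on $M$. We write $\xi_M$ for the fundamental vector field of $\xi\in\mg$, and $\xi\cdot x$ for its value at $x$. A \textbf{submanifold} is a connected manifold $S$ of dimension $d$ with an analytic immersion $S\to M$. Its \textbf{maximal extension} $\hS$ is the manifold of all germs of submanifolds that arise from $S$ by analytic continuation, cf.\ Sect.\ \ref{sec:ext}. Each $g\in G$ that makes $S$ overlap itself belongs to
\[
H:=\{g\in G\:|\: g\cdot\hS=\hS\}.
\]
The \textbf{symmetry group} $\Gamma$ of $S$ is the group of diffeomorphisms of $\hS$ induced by $H$. Two points of $S$ are \textbf{congruent} if some $g\in G$ carries the germ of $S$ at the one to the germ at the other. Let $\mh$ be the Lie algebra of all $\xi$ with $\xi_M$ tangent to $S$, and let $H^0\subseteq H$ be the corresponding connected Lie subgroup. We call $S$
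\begin{itemize}
\item \textbf{exponential} if $\mh\cdot x\neq 0$ for some $x\in S$,
\item \textbf{free} if it has a non-empty open piece $D$ such that $g\cdot D$ overlaps $D$ only when $g$ fixes $D$ pointwise,
\item \textbf{discretely generated} if $\Gamma$ acts properly discontinuously on $\hS$, i.e., for each compact $K\subseteq\hS$, only finitely many $h\in\Gamma$ satisfy $h\cdot K\cap K\neq\emptyset$.
\end{itemize}
A discretely generated submanifold is free, and a free one is not exponential. Note that freeness concerns one small piece, whereas discrete generation concerns every point of $\hS$. A \textbf{box} is an analytic chart that identifies an open subset of $S$ with a product $L\times B$ of open cubes. Its \textbf{slices} are the sets $L\times\{b\}$.

The first result holds for \textbf{tame} actions, cf.\ Definition \ref{def:tame}. All proper actions and all algebraic actions are tame.

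\begin{mainthm}\label{A}
If the action is tame, then a submanifold of any dimension is either exponential or discretely generated. Moreover:
\begin{enumerate}
\item For each compact $K\subseteq \hS$, the elements $h\in H$ with $h\cdot K\cap K\ne\emptyset$ lie in finitely many cosets $hH^0$.
\item A dense open subset of $S$ is covered by boxes whose slices are open pieces of $H^0$-orbits, and in which two points are congruent iff they lie on the same slice.
\end{enumerate}
\end{mainthm}

Tameness cannot be replaced by regularity. Example \ref{ex:twist} gives a regular action of $\RR^2$ on a $3$-manifold, and a surface that is neither exponential nor free. Our main result says that all such failures have one cause, namely a continuous symmetry that is missing from $\mg$.

Let $A\subseteq\mathrm{Aut}(\mg)$ be the real Zariski closure of $\Ad(G)$. Its Lie algebra $\ma$ consists of derivations of $\mg$. Let $x\in S$ be a point where $\dim(T_xS+\mg\cdot x)$ is maximal. The map $G\times S\to M$ has constant rank near $(e,x)$, so it sends a small neighbourhood onto an embedded submanifold $W$, the \textbf{local saturation}. A \textbf{hidden symmetry} at $x$ is the germ at $x$ of an analytic vector field $V$ on $W$ that is tangent to $S$ and satisfies, for some $\delta\in\ma$,
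\begin{equation}\label{eq:hidden}
[\xi_M,V]=(\delta\xi)_M\qquad\quad\forall\:\xi\in\mg .
\end{equation}
For instance, $\eta_M$ is a hidden symmetry for each $\eta\in\mh$, with $\delta=\ad_\eta$.

\begin{mainthm}\label{B}
Let $S$ be a submanifold under an arbitrary analytic Lie group action. There is an integer $0\le n\le d$ such that a dense open subset of $S$ is covered by boxes with $n$-dimensional slices and the following properties:
\begin{enumerate}
\item Congruent points of a box lie on the same slice.
\item At each point of a box, the values of the hidden symmetries form the tangent space of the slice.
\end{enumerate}
If $n=0$, then $S$ is discretely generated. Thus, $S$ is discretely generated or admits a non-vanishing hidden symmetry at each point of a dense open subset.
\end{mainthm}

The two alternatives in the last sentence can hold simultaneously. Along the slices no restriction is possible in general, since every countable group of analytic diffeomorphisms occurs there, cf.\ Example \ref{ex:all}. If $G$ is connected and semisimple or nilpotent, then $\ma=\ad(\mg)$. Each hidden symmetry is then a fundamental field plus a field that commutes with the action.

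Next come the decomposition results.

\begin{mainthm}\label{C}\leavevmode
\begin{enumerate}
\item If $S$ is discretely generated, then there is an open cell $B\subseteq\hS$ such that the translates $h\cdot B$, $h\in\Gamma$, are pairwise disjoint and their closures form a locally finite cover of $\hS$.
\item If the action is tame, then each submanifold $S$ contains a locally finite union $B$ of analytic cells that meets each congruence class exactly once. The germs at the points of any compact subset of $S$ lie in finitely many sets $hH^0\cdot B$.
\item Let $\gamma\colon I\to M$ be a non-constant analytic curve on an open interval, possibly with zeros of $\dot\gamma$. Assume that the action is tame and $\gamma$ is not exponential, or that the action is sated and $\gamma$ is free. Then $\gamma=\nu\circ\rho$ for analytic maps $\rho\colon I\to C$ and $\nu\colon C\to M$, where $C$ is a line or a circle and $\nu$ is locally injective. All self-overlaps of $\gamma$ are induced by a properly discontinuous group of analytic diffeomorphisms of $C$. This group is trivial, or generated by one shift, or by one or two flips.
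\end{enumerate}
\end{mainthm}

In Part 3), ``exponential'' and ``free'' refer to some immersive arc of $\gamma$. This part settles the problem raised at the end of \cite[Sect.\ 3.2.1]{Ha}, cf.\ Remark \ref{rem:question}.

The method also applies to intrinsic symmetries. The maximal analytic extension of a spacetime is not unique in general: Misner space and Taub space each have two extensions across a horizon that fit into no common Hausdorff manifold \cite[Sect.\ 5.8]{HE}. We show that this bifurcation, too, requires a continuous symmetry.

A \textbf{geometry} is a connected analytic pseudo-Riemannian manifold with a finite, possibly empty, list of analytic tensor fields. It is \textbf{asymmetric} if no non-zero local vector field preserves all these data. A \textbf{continuation} of $N$ is a geometry joined to $N$ by a finite chain in which consecutive members have isomorphic non-empty open subsets.

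\begin{mainthm}\label{D}
Let $N$ be an asymmetric geometry of any signature. The isomorphism classes of germs of all continuations of $N$ form a connected Hausdorff analytic orbifold geometry $\hN$ that has no proper extension. Each continuation maps to $\hN$ by a unique local isomorphism. If $N$ has no local automorphisms other than restrictions of the identity, then $N\to\hN$ is an open embedding.

The theorem applies to each simply connected analytic pseudo-Riemannian manifold whose Killing algebra $\mk$ has trivial centre, with a basis of $\mk$ as the list of tensor fields. The fields in $\mk$ are then complete on $\hN$.
\end{mainthm}

Taub space is simply connected and has a central Killing field, so the condition on the centre is needed.

Let us relate these results to earlier work.
\begin{itemize}
\item Where the differential invariants of a submanifold are defined and have constant rank, its local symmetries are described by the method of moving frames \cite{Ca,FO,Ol}. Theorem \ref{A}.2) is a statement of this classical kind. Discrete generation also requires control at the points where the invariants degenerate or have poles. We get it from the standard principle that an o-minimal set has finitely many components. Finiteness arguments in this spirit go back to Gromov's theory of rigid analytic structures \cite{Gr}.
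\item An arbitrary action is not o-minimal, and it need not preserve a rigid structure. For Theorem \ref{B}, we transfer the problem to an algebraic action of $A$ by a tower of Gauss maps. Gauss maps into Grassmannians of $\mg$ are familiar from \cite{Gr}, while prolongation and the graph technique are Cartan's. For submanifolds of homogeneous spaces, the bundle $\mt$ of Sect.\ \ref{sec:gauss} is the Lie algebroid of Blaom \cite{Bl}, whose reconstruction theorem also involves maps that normalize the action.
\item Popov constructed canonical analytic extensions of Riemannian metrics, and the condition on the centre is taken from his work \cite{Po1,Po2}, which also discusses pseudo-Riemannian metrics. For Riemannian metrics, the differentials of local isometries are automatically bounded on compact sets. The main point of Theorem \ref{D} is this bound in indefinite signature, of which we know no earlier proof. The Lorentzian uniqueness theorem in \cite{CC} assumes a form of geodesic completeness instead.
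\end{itemize}

\noindent The text is arranged in the following way:
\begin{itemize}
\item Sect.\ \ref{sec:prelim} introduces definable sets, tame actions and maximal extensions.
\item Sect.\ \ref{sec:class} contains the proofs of Theorems \ref{A} and \ref{B}, and the two examples.
\item Sect.\ \ref{sec:deco} contains the proof of Theorem \ref{C}.
\item Sect.\ \ref{sec:space} contains the proof of Theorem \ref{D}. Three routine lemmas are proved in the appendix.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
This section provides the tools from o-minimal geometry, and the basic properties of $\hS$.

\subsection{Conventions}
Manifolds and Lie groups are real analytic, finite-dimensional, Hausdorff, second countable and without boundary. Actions are jointly analytic. A \textbf{ball} in a manifold is the preimage, under an analytic chart, of an open Euclidean ball whose closure lies in the range of the chart. Two embedded submanifolds of equal dimension \textbf{overlap} if they have the same germ at some common point.

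\subsection{Definable Sets and Tame Actions}
``Definable'' means definable, with parameters, in the o-minimal structure $\RR_{\mathrm{an},\exp}$. Semialgebraic sets are definable. So is the restriction of an analytic map to a relatively compact definable subset of its domain. A relatively compact subset of a manifold is called definable if its intersection with each ball is definable in the chart. The same convention applies to subsets of $\RR^N\times M$ with relatively compact projection to $M$. We use the following facts \cite{vdD,DM}:
\begin{itemize}
\item[(O1)] A first-order formula in definable sets defines a definable set. This covers interiors, derivatives and rank conditions.
\item[(O2)] A definable set is a finite disjoint union of \textbf{cells}, which are definable embedded analytic submanifolds, each analytically diffeomorphic to an open cube. The cells can be chosen so that a given definable map is analytic on each of them.
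\item[(O3)] A definable surjection has a definable section. A definable equivalence relation has a definable set of representatives.
\item[(O4)] If a definable map has finite fibres, then their cardinalities are bounded. By (O3), its domain thus splits into finitely many definable sets on which it is injective.
\end{itemize}
A \textbf{patch} is a connected, relatively compact, definable, embedded analytic submanifold. Nothing is assumed about its behaviour at its frontier, and its dimension may be zero.

\begin{definition}\label{def:tame}
The action is \textbf{tame} if for all balls $K,L\subseteq M$ there are a definable analytic submanifold $P\subseteq\RR^N$, not necessarily connected, and an analytic map $p\colon P\to G$ such that
\begin{itemize}
\item $p(P)$ contains each $g$ with $g\cdot K\cap L\neq\emptyset$,
\item the set $\{(a,x,y)\in P\times K\times L\:|\: p(a)\cdot x=y\}$ is definable.
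\end{itemize}
\end{definition}

A proper action is tame. Indeed, the elements $g$ in question form a relatively compact set, so we can take for $P$ the disjoint union of finitely many balls of $G$. By an \textbf{algebraic} action we mean an algebraic action of a real linear algebraic group on a non-singular real algebraic variety, or its restriction to an open subgroup. Its graph is semialgebraic, so it is tame with $P=G$.

\subsection{Maximal Extensions}\label{sec:ext}
Let $\mathcal{S}$ be the set of all germs of embedded analytic $d$-dimensional submanifolds of $M$, at all points. Each such submanifold injects into $\mathcal{S}$ by taking germs. These injections define a topology and an analytic atlas on $\mathcal{S}$, and the base point map $\nu\colon\mathcal{S}\to M$ is an analytic immersion. Each $g\in G$ acts on $\mathcal{S}$ by an analytic diffeomorphism.

Send $x\in S$ to the germ of the image of a small neighbourhood of $x$. This gives a local diffeomorphism $S\to\mathcal{S}$, and $\hS$ is the connected component that contains its image. If $g\cdot\hS$ meets $\hS$, then $g\in H$. Hence two points of $S$ are congruent iff their germs lie in one $\Gamma$-orbit.

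\begin{lemma}\label{lem:ext}\leavevmode
\begin{enumerate}
\item $\hS$ is Hausdorff and second countable.
\item If $\xi_M$ is tangent to a non-empty open subset of $\hS$, then it is tangent to $\hS$. Moreover, $H^0\subseteq H$.
\item If $S$ is discretely generated, then it is free. If $S$ is free, then it is not exponential.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{app:ext}. \end{proof}

\section{The Classification}\label{sec:class}
We first prove Theorem \ref{A}. We then map an arbitrary submanifold equivariantly into an algebraic $A$-variety, and pull the tame result back along this map.

\subsection{The Tame Case}
\begin{proposition}\label{prop:finite}
Let the action be tame, let $D,D'$ be patches of equal dimension, and let $H^0$ be the connected group associated with $D$. The elements $g$ for which $g\cdot D$ overlaps $D'$ lie in finitely many cosets $gH^0$.
\end{proposition}
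\begin{proof}
Cover both patches by finitely many balls, and pass to the finitely many components of the intersections. By Lemma \ref{lem:ext}.2), this does not change $H^0$. So we may assume $D\subseteq K$ and $D'\subseteq L$, with $K,L,P,p$ as in Definition \ref{def:tame}. The translate $p(a)\cdot D$ overlaps $D'$ iff
\begin{equation}\label{eq:formula}
\exists\, y\in D'\ \ \exists\,\epsilon>0\ \ \forall\, z\in L\colon\quad |z-y|<\epsilon\ \Longrightarrow\ \big(z\in D'\ \Longleftrightarrow\ z\in p(a)\cdot D\big).
\end{equation}
The set of these $a$ is definable, hence a finite union of cells. It suffices to show that $p$ maps each cell into one coset.

Let $J\ni t\mapsto a(t)$ be an analytic path in a cell, fix $t_0\in J$, and put $h(t):=p(a(t_0))^{-1}p(a(t))$. Each $p(a(t))$ maps $\widehat D$ onto $\widehat{D'}$, so $h(t)$ preserves $\widehat D$. Cover $\widehat D$ by countably many compact sets $C_i$, each contained in an open piece $D_i$ that is embedded in $M$. The map
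\[
J\times D\to M,\qquad (t,x)\mapsto h(t)\cdot x
\]
takes values in $\bigcup_i\nu(C_i)$. By Baire's theorem, each $(t,x)$ in a dense open set has a neighbourhood that is mapped into a single $D_i$. At such a point, $h(t)$ maps a neighbourhood of $x$ in $D$ onto an open subset of $D_i$, and $\partial_t(h(t)\cdot x)$ is tangent to $D_i$. Hence $\eta(t):=h(t)^{-1}\dot h(t)$ satisfies $\eta(t)\cdot x\in T_xD$. By continuity, this holds for all $(t,x)$. So $\eta(t)\in\mh$ for all $t$, and $h(t_0)=e$ gives $h(t)\in H^0$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let the action be tame, let $D$ be a patch, and put $s:=\max_{x\in D}\dim\mh\cdot x$. There are a map $f\colon D\to D$ and a dense open $D_0\subseteq D$ such that
\begin{itemize}
\item the fibres of $f$ are the congruence classes,
\item on $D_0$, the map $f$ is analytic, and $\ker\dd_xf=\mh\cdot x$ has dimension $s$.
\end{itemize}
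\end{lemma}
\begin{proof}
Congruence is a definable relation on $D$, by a formula like \eqref{eq:formula}. Let $f$ send each point to the representative of its class given by (O3). By (O2) and analyticity, there is a dense open $D_0$ on which $f$ is analytic of locally constant rank, and $\dim\mh\cdot x=s$.

The map $f$ is constant along the local flows of $\mh$, so $\mh\cdot x\subseteq\ker\dd_xf$. Conversely, the class of $x\in D_0$ contains a submanifold of dimension $\dim\ker\dd_xf$. By Proposition \ref{prop:finite}, this class lies in finitely many sets $gH^0\cdot x$, which are immersed manifolds of dimension $s$. So $\dim\ker\dd_xf\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A compact subset of $\hS$ is covered by finitely many balls that $\nu$ embeds as patches. So Part 1) follows from Proposition \ref{prop:finite}. If $S$ is not exponential, then $H^0$ acts trivially on $\hS$, and Part 1) says that $S$ is discretely generated. The two cases exclude each other by Lemma \ref{lem:ext}.3). Part 2) follows from Lemma \ref{lem:invariant} and the rank theorem.
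\end{proof}

\subsection{Gauss Maps}\label{sec:gauss}
From now on the action is arbitrary, and $X:=\hS$. We regard $T_xX$ as a subspace of $T_{\nu(x)}M$, abbreviate $\xi\cdot\nu(x)$ to $\xi\cdot x$, and put
\[
\mt_x:=\{\xi\in\mg\:|\:\xi\cdot x\in T_xX\},\qquad\quad \mg_x:=\{\xi\in\mg\:|\:\xi\cdot x=0\}\subseteq\mt_x .
\]
Let $k$ and $m$ be the minimal dimensions of $\mt_x$ and $\mg_x$. By analyticity, the set $X_0$ where both are attained is open and dense. It is $H$-invariant, and the local saturation exists at each of its points.

Let $Z_0:=\Gr_k(\mg)\times\Gr_m(\mg)$. Let $\pi\colon Z_{j+1}\to Z_j$ be the bundle whose fibre at $z$ is $\Gr_k(\mg\oplus T_zZ_j)$. Representing subspaces by their orthogonal projections, we realize each $Z_j$ as a compact non-singular real algebraic set \cite{BCR}. The group $A$ acts algebraically on $Z_0$, hence on $TZ_0$, and inductively on all $Z_j$. In particular, \emph{these actions are tame}. We define analytic maps $\Psi_j\colon X_0\to Z_j$ by
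\begin{equation}\label{eq:gauss}
\Psi_0(x):=(\mt_x,\mg_x),\qquad\quad
\Psi_{j+1}(x):=\big\{\big(\xi,\dd\Psi_j(\xi\cdot x)\big)\:\big|\:\xi\in\mt_x\big\}\subseteq\mg\oplus T_{\Psi_j(x)}Z_j .
\end{equation}
Thus $\pi\circ\Psi_{j+1}=\Psi_j$.

\begin{lemma}\label{lem:equi}
Let $F$ be an analytic diffeomorphism between open subsets of $X_0$, and let $\alpha\in A$. Assume that $\alpha\mt_x=\mt_{F(x)}$ and $\dd F(\xi\cdot x)=(\alpha\xi)\cdot F(x)$ for all $x$ and all $\xi\in\mt_x$. Then $\Psi_j\circ F=\alpha\cdot\Psi_j$ for all $j$. In particular, $\Psi_j\circ h=\Ad_h\cdot\Psi_j$ for $h\in H$.
\end{lemma}
\begin{proof}
The case $j=0$ holds because $\mg_x$ is the kernel of $\mt_x\ni\xi\mapsto\xi\cdot x$. The claim for $j$ gives $\dd\Psi_j((\alpha\xi)\cdot F(x))=\alpha\cdot\dd\Psi_j(\xi\cdot x)$, which is the claim for $j+1$.
\end{proof}

The set $X_0$ may be disconnected, and the maps $\Psi_j$ need not extend to $X$. The next lemma compensates for this.

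\begin{lemma}\label{lem:mero}\leavevmode
\begin{enumerate}
\item If $K\subseteq X$ is relatively compact and definable, then $\Psi_j|_{K\cap X_0}$ is definable.
\item Let $\mathfrak{b}\subseteq\ma$ be a linear subspace. Each of the functions
\[
x\mapsto\dim\big(\mathfrak{b}\cdot\Psi_j(x)\big)\qquad\text{and}\qquad x\mapsto\dim\big(\im\,\dd_x\Psi_j+\mathfrak{b}\cdot\Psi_j(x)\big)
\]
attains its maximum over $X_0$ on a dense open subset.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{app:mero}. \end{proof}

The maximal ranks of the maps $\Psi_j$ are non-decreasing in $j$, and at most $d$. We fix $j$ such that $\Psi_j$ and $\Psi_{j+1}$ have the same maximal rank $r$, and write
\[
\Psi:=\Psi_{j+1},\qquad\quad Z:=Z_{j+1}.
\]
Let $X_1\subseteq X_0$ be the dense open set where both maps have rank $r$, and put
\[
\md:=\{\delta\in\ma\:|\:\delta\cdot\Psi(x)\in\im\,\dd_x\Psi\ \ \forall\,x\in X_1\}.
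\]
By Lemma \ref{lem:mero}.2) with $\mathfrak{b}=\RR\delta$, it suffices to check this condition on one non-empty open subset of $X_1$. Consequently:
\begin{equation}\label{eq:d}
\parbox{0.85\textwidth}{If $U\subseteq X_1$ is open and $Y=\Psi(U)$ is an $r$-dimensional patch, then $\md$ is the Lie algebra of all $\delta\in\ma$ that are tangent to $Y$.}
\end{equation}

\subsection{Hidden Symmetries}
The next proposition lifts the infinitesimal symmetries of the image of $\Psi$, and the directions that $\Psi$ collapses, to the local saturation.

\begin{proposition}\label{prop:hidden}
For $x_0\in X_1$, the values at $x_0$ of the hidden symmetries form the space
\[
\mathcal{H}_{x_0}:=\{v\in T_{x_0}X\:|\:\dd\Psi(v)\in\md\cdot\Psi(x_0)\}.
\]
\end{proposition}
\begin{proof}
Let $V$ be a hidden symmetry with derivation $\delta$. Its local flow $F_t$ preserves $X$, and \eqref{eq:hidden} gives $(F_t)_*\xi_M=(\e^{t\delta}\xi)_M$. By Lemma \ref{lem:equi}, $\Psi\circ F_t=\e^{t\delta}\cdot\Psi$. So $\dd\Psi(V)=\delta\cdot\Psi$ near $x_0$, whence $\delta\in\md$ and $V(x_0)\in\mathcal{H}_{x_0}$.

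Conversely, let $\dd\Psi(v_0)=\delta\cdot\Psi(x_0)$ with $\delta\in\md$. Put $\alpha_t:=\e^{t\delta}$, and let $a_t(\exp\xi):=\exp(\alpha_t\xi)$ be the corresponding local automorphism of $G$. Choose a neighbourhood $U\subseteq X_1$ of $x_0$ so small that
\begin{itemize}
\item $U$ is embedded in $M$, and $\Psi$ is a submersion from $U$ onto an embedded submanifold $Y\subseteq Z$,
\item $\pi|_Y$ is an embedding, which is possible because $\Psi_j$ also has rank $r$,
\item there is an analytic vector field $v$ on $U$ with $v(x_0)=v_0$ and $\dd\Psi(v)=\delta\cdot\Psi$.
\end{itemize}
The flow $\sigma_t$ of $v$ maps a smaller neighbourhood $U'$ into $U$ for $|t|<\epsilon$, and satisfies $\Psi\circ\sigma_t=\alpha_t\cdot\Psi$. Projecting to $Z_0$, we get
\begin{equation}\label{eq:iso}
\alpha_t\mg_u=\mg_{\sigma_t(u)}\qquad\quad\forall\,u\in U'.
\end{equation}

\noindent\textbf{Step 1: Equivariant extension from a transversal.}
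Let $T\subseteq U'$ be an analytic submanifold through $x_0$ whose tangent space is complementary in $T_{x_0}X$ to $\mt_{x_0}\cdot x_0=T_{x_0}X\cap\mg\cdot x_0$. Let $\mc$ be a complement of $\mg_{x_0}$ in $\mg$. The map $(\xi,u)\mapsto\exp(\xi)\cdot u$ is an analytic diffeomorphism from a neighbourhood of $(0,x_0)$ in $\mc\times T$ onto a neighbourhood of $x_0$ in $W$. For small $t$, we can therefore define
\[
F_t(\exp(\xi)\cdot u):=\exp(\alpha_t\xi)\cdot\sigma_t(u)\in W .
\]
This is analytic in all variables, and $F_0=\id$.

The subspace $\mg_u$ depends analytically on $u$. So, for $g$ near $e$ and $u\in T$ near $x_0$, we can write $g=\exp(\xi)\exp(\eta)$ with small $\xi\in\mc$ and $\eta\in\mg_u$. By \eqref{eq:iso}, $\exp(\alpha_t\eta)$ fixes $\sigma_t(u)$. Hence
\begin{equation}\label{eq:Ft}
F_t(g\cdot u)=a_t(g)\cdot\sigma_t(u).
\end{equation}
It follows that $F_t(g\cdot w)=a_t(g)\cdot F_t(w)$ for $g$ near $e$ and $w\in W$ near $x_0$. Thus $(F_t)_*\xi_M=(\alpha_t\xi)_M$. Differentiating at $t=0$, we see that $V:=\partial_tF_t|_{t=0}$ satisfies \eqref{eq:hidden}. Also, $V(x_0)=v_0$.

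\medskip
\noindent\textbf{Step 2: Tangency.}
It remains to show that $F_t(x)\in U$ for $x\in U$ near $x_0$ and small $t$. Since $\Psi\colon U\to Y$ is a submersion,
\[
Q:=\{(t,x,y)\in(-\epsilon,\epsilon)\times U'\times U\:|\:\Psi(y)=\alpha_t\cdot\Psi(x)\}
\]
is a submanifold. A vector $(0,w,w')$ is tangent to $Q$ iff $\dd\Psi(w')=\alpha_t\cdot\dd\Psi(w)$. Both sides are tangent to $Y$, and $\pi|_Y$ is an embedding. So the condition is equivalent to $\dd\Psi_j(w')=\alpha_t\cdot\dd\Psi_j(w)$.

Now let $(t,x,y)\in Q$ and $\xi\in\mt_x$. By \eqref{eq:gauss}, the equation that defines $Q$ gives $\alpha_t\xi\in\mt_y$ and $\dd\Psi_j((\alpha_t\xi)\cdot y)=\alpha_t\cdot\dd\Psi_j(\xi\cdot x)$. Therefore
\begin{equation}\label{eq:tangent}
\big(0,\ \xi\cdot x,\ (\alpha_t\xi)\cdot y\big)\in T_{(t,x,y)}Q .
\end{equation}

Choose analytic sections $\xi_1(x),\dots,\xi_{k-m}(x)\in\mt_x$ near $x_0$ such that the vectors $\xi_i(x)\cdot x$ form a basis of $\mt_x\cdot x$. For small $c\in\RR^{k-m}$, put $\xi_c:=\sum_ic_i\xi_i$. Inserting $\xi=\xi_c(x)$ in \eqref{eq:tangent} defines a vector field on $Q$. For $u\in T$ near $x_0$, let $s\mapsto(t,x(s),y(s))$ be its integral curve starting at $(t,u,\sigma_t(u))$. The curve $x(s)$ does not depend on $t$. By the inverse function theorem, its endpoint $x(1)$ fills a neighbourhood of $x_0$ in $U$ as $(c,u)$ varies.

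Let $g(s)$ solve $\dot g\,g^{-1}=\xi_c(x(s))$ with $g(0)=e$. It stays near $e$, since $c$ is small. Uniqueness for differential equations in $M$ gives
\[
x(s)=g(s)\cdot u\qquad\text{and}\qquad y(s)=a_t(g(s))\cdot\sigma_t(u).
\]
By \eqref{eq:Ft}, we conclude $F_t(x(1))=y(1)\in U$.
\end{proof}

\subsection{The General Case}
\begin{proof}[Proof of Theorem \ref{B}]
Put
\[
n:=d-r+\max_{x\in X_1}\dim\big(\md\cdot\Psi(x)\big).
\]
By Lemma \ref{lem:mero}.2), we have $\dim\mathcal{H}_x=n$ on a dense open subset of $X_1$.

\medskip
\noindent\textbf{The boxes.}
By the rank theorem, each point of $X_1$ lies in a ball $U\subseteq X_1$ that $\Psi$ maps submersively onto a patch $Y\subseteq Z$. Apply Lemma \ref{lem:invariant} to $Y$ and the action of $A$. This gives a map $f$ and a dense open $Y_0\subseteq Y$. The set $U\cap\Psi^{-1}(Y_0)$ is open and dense in $U$. By \eqref{eq:d}, the map $f\circ\Psi$ has constant rank on it, and its differential has the $n$-dimensional kernel $\mathcal{H}_x$. So this set is covered by boxes whose slices are the fibres of $f\circ\Psi$ in the box.

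Property 2) is now Proposition \ref{prop:hidden}. If $x,y\in U$ and $y=h\cdot x$ with $h\in H$, then $\Ad_h$ carries the germ of $Y$ at $\Psi(x)$ to its germ at $\Psi(y)$, by Lemma \ref{lem:equi}. Hence $f(\Psi(x))=f(\Psi(y))$, which is Property 1). Sufficiently small boxes pull back to $S$ along the local diffeomorphism $S\to X$.

\medskip
\noindent\textbf{The case $\boldsymbol{n=0}$.}
Here $\Psi|_{X_1}$ is an immersion, and $\exp(\md)$ fixes $\Psi(X_1)$ pointwise. Let $K\subseteq X$ be a finite union of balls. It may contain points outside $X_0$. We have to show that only finitely many elements of $\Gamma$ move $K$ to a set that meets $K$.

The map $\Psi|_{K\cap X_1}$ is definable by Lemma \ref{lem:mero}.1). Its fibres are discrete, hence finite. By (O4), its domain splits into finitely many definable sets on which it is injective. Decompose their images into cells on which the inverse maps are analytic. These inverses are immersions, so the cells have dimension at most $d$, and those of smaller dimension have nowhere dense images in $X$. We are left with $d$-dimensional patches $Y_1,\dots,Y_q\subseteq Z$ and analytic diffeomorphisms
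\[
\tau_i\colon Y_i\to U_i\subseteq K\cap X_1\qquad\text{with}\qquad\Psi\circ\tau_i=\id,
\]
where the $U_i$ are open and their union is dense in $K$.

Let $h\in H$ satisfy $h\cdot K\cap K\neq\emptyset$. By density, $h\cdot U_i$ meets $U_l$ for some $i,l$. Then $\Ad_h\cdot Y_i$ overlaps $Y_l$. By Proposition \ref{prop:finite} and \eqref{eq:d}, $\Ad_h$ lies in one of finitely many left cosets of the group generated by $\exp(\md)$. So there is a finite set $E\subseteq A$, independent of $h$, such that
\[
\Psi\circ h=\Ad_h\cdot\Psi=\alpha\cdot\Psi\quad\text{on }X_1\qquad\text{for some }\alpha\in E .
\]
Let $O$ be the interior of $\{x\in U_i\:|\:\alpha\cdot\Psi(x)\in Y_l\}$. It is definable, so it has finitely many components. The analytic maps $h$ and $\tau_l\circ(\alpha\cdot\Psi)$ agree on the non-empty open set $U_i\cap h^{-1}\cdot U_l\subseteq O$. They therefore agree on a component of $O$. As $X$ is connected, the indices $i,l$, the element $\alpha$ and this component determine the action of $h$ on all of $X$. There are only finitely many such data.
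\end{proof}

\subsection{Two Examples}
\begin{example}\label{ex:twist}
Let $G=(\CC,+)$ act on $M=\RR\times\CC/\ZZ[\I]$ by
\[
w\cdot(x,z):=(x,\ z+(x+\I)w).
\]
The orbits are the tori $\{x\}\times\CC/\ZZ[\I]$, and $G$ acts on each by translations. The action is sated, because it preserves $x$ as well as the difference of two points in one torus. Each stabilizer is a lattice that fixes its orbit pointwise, and it moves any sequence in $G$ into a compact set. So the action is regular.

Consider the closed surface $S=\RR\times\RR/\ZZ$, for which $\hS=S$. For $w=a+\I b$, the imaginary part of $(x+\I)w$ is $a+bx$. Hence $\mh=0$ and $H=\ZZ$, and $a\in\ZZ$ acts by
\[
(x,\theta)\mapsto(x,\theta+ax).
\]
Thus $S$ is not exponential. It is not free either, since each point with rational $x$ is fixed by a non-trivial element of $\Gamma$. A hidden symmetry is $\partial_\theta$.
\end{example}

\begin{example}\label{ex:all}
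Let $\Lambda$ be any countable group of analytic diffeomorphisms of a connected manifold $S$. Choose a discrete free subgroup $F\subseteq G=\mathrm{SL}(2,\RR)$ of infinite rank, and a surjective homomorphism $F\to\Lambda$. Then $G$ acts analytically on the bundle $M=G\times_FS$ over $G/F$. The fibre $S$ has $H=F$, $\mh=0$ and $\Gamma=\Lambda$. Here $n=d$.
\end{example}

\section{Decompositions}\label{sec:deco}
We now turn the finiteness statements into decompositions, first for submanifolds and then for singular curves.

\subsection{Building Blocks}
\begin{proof}[Proof of Theorem \ref{C}.1)]
We use a Dirichlet domain with its cut locus removed. Since $\Gamma$ acts properly, partitions of unity give an invariant smooth Riemannian metric on $\hS$, and an invariant smooth function $f$ that is proper on $\hS/\Gamma$. Adding $\dd f^2$ to the metric makes it complete.

Choose $o\in\hS$ with trivial stabilizer, as in Appendix \ref{app:ext}. Its orbit meets each bounded set in a finite set. For a unit vector $v\in T_o\hS$, let
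\[
c(v):=\sup\{t\ge0\:|\:\dist(\exp_o(tv),\Gamma\cdot o)=t\}\in(0,\infty]
\]
be the cut time for the closed discrete set $\Gamma\cdot o$. Put $B:=\{\exp_o(tv)\:|\:0\le t<c(v)\}$. By the standard properties of cut times, $c$ is continuous, and $\exp_o$ maps an open star-shaped set diffeomorphically onto $B$. Moreover, $o$ is the only nearest orbit point for each point of $B$. So the translates of $B$ are pairwise disjoint.

Each point of $\hS$ is joined to a nearest orbit point $h\cdot o$ by a shortest geodesic, and hence lies in $h\cdot\overline B$. If $h\cdot\overline B$ contains a point within distance $R$ of $o$, then $\dist(o,h\cdot o)\le 2R$. This holds for only finitely many $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}.2)]
Exhaust $S$ by sets $\emptyset=K_0\subseteq K_1\subseteq K_2\subseteq\dots$, each a finite union of balls that embed as patches. Congruence is definable on $K_i$. Let $B_i\subseteq K_i$ be a definable set of representatives for the classes that meet $K_i$ but not $K_{i-1}$. Then $B:=\bigcup_iB_i$ meets each class exactly once. Since $B\cap K_i=B_1\cup\dots\cup B_i$, it is a locally finite union of cells. Each point of $K_i$ is congruent to a point of $B\cap K_i$, so the last assertion follows from Theorem \ref{A}.1).
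\end{proof}

\subsection{Singular Curves}
A \textbf{branch} is an analytic germ $(\RR,0)\to M$ with injective complexification, taken up to analytic diffeomorphisms of $(\RR,0)$. Immersive germs are branches, and so is the cusp $t\mapsto(t^2,t^3)$. Let $\mathcal{C}$ be the set of all branches, and $\nu\colon\mathcal{C}\to M$ the base point map. A representative of a branch defines a branch at each nearby parameter, and we use these families as charts. Then $\nu$ is analytic and locally injective, and each $g\in G$ acts on $\mathcal{C}$ by an analytic diffeomorphism.

\begin{lemma}\label{lem:branch}
The space $\mathcal{C}$ is Hausdorff, and each of its components is a line or a circle. Each non-constant analytic curve $\gamma\colon I\to M$ has a unique analytic lift $\rho\colon I\to\mathcal{C}$ with $\gamma=\nu\circ\rho$.
\end{lemma}
\begin{proof} See Appendix \ref{app:branch}. \end{proof}

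\begin{proof}[Proof of Theorem \ref{C}.3)]
Let $C$ be the component that contains $\rho(I)$, and let $\Gamma_C$ be the group of diffeomorphisms of $C$ induced by its stabilizer in $G$. Each $g$ that makes two arcs of $\gamma$ overlap stabilizes $C$. We show that $\Gamma_C$ acts properly discontinuously.

\medskip
\noindent\textbf{The tame case.}
The conditions $\dot\nu\wedge(\xi\cdot\nu)=0$ and $\xi\cdot\nu=0$ are analytic on $C$. So each fundamental field that is tangent to some arc of $C$ vanishes on $\nu(C)$. After removal of finitely many points, a finite union $K$ of small balls in $C$ is a finite union of arcs that $\nu$ embeds as patches. If $g\cdot K$ meets $K$, then $g$ makes two of these patches overlap. By Proposition \ref{prop:finite}, these $g$ induce only finitely many elements of $\Gamma_C$.

\medskip
\noindent\textbf{The sated case.}
Since $\gamma$ is free, there is a relatively compact open arc $U\subseteq C$ whose $\Gamma_C$-translates are pairwise disjoint. A compact subset of $C$ contains only finitely many of them. Otherwise a sequence of translates would shrink to a point $p\in C$. This contradicts satedness, since $\nu(U)$ contains two distinct points other than $\nu(p)$.

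If $C$ is a circle, it follows that $\Gamma_C$ is finite. Let $C$ be a line. We may assume that $\Gamma_C$ contains an increasing $\tau\neq\id$, as otherwise it has at most two elements. If $\tau$ had a fixed point, then the arcs $\tau^i(U)$ would stay in a compact set for $i\to\infty$ or for $i\to-\infty$. So $\tau$ is conjugate to a translation, and has a compact fundamental interval $J$. Each translate of $U$ can be moved by a power of $\tau$ so that it meets $J$. Finitely many translates lie in $J$, and at most two others meet it. Hence $\langle\tau\rangle$ has finite index in $\Gamma_C$, which therefore acts properly discontinuously.

\medskip
In both cases, $\Gamma_C$ preserves a complete Riemannian metric, as in the proof of Part 1). So it is a discrete group of isometries of a line or a circle, and this gives the stated list.
\end{proof}

\begin{remark}\label{rem:question}
The translates of a closed fundamental arc tile $C$. Since $\rho$ is analytic and non-constant, its critical points and the preimages of the endpoints of the tiles form a closed discrete subset of $I$. Between consecutive points of this set, $\gamma$ runs monotonically through part of one translate of the block.

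The question in \cite[Sect.\ 3.2.1]{Ha} concerns two analytic curves that agree, up to increasing reparametrization, to the left of singular parameters $t$ and $t'$. If neither reverses its direction there, must they also agree to the right? The answer is yes. Their lifts agree on the left, so they take the same value at $t$ and $t'$, because $\mathcal{C}$ is Hausdorff. A lift of even order would reverse the direction of the curve. So both lifts have odd order and are local homeomorphisms. They send the left sides to the same side of the common value, and hence the right sides to the other one.
\end{remark}

\section{Extension: Analytic Spacetimes}\label{sec:space}
We use Nomizu's theorem \cite{No,Am}: on an analytic pseudo-Riemannian manifold, the germ of a Killing field continues along each path, and hence extends globally if the manifold is simply connected. If the germ preserves some analytic tensor fields, then so does its continuation. Consequently, each continuation of an asymmetric geometry is asymmetric.

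\subsection{Limits of Local Isomorphisms}
\begin{proposition}\label{prop:limit}
Let $N_1,N_2$ be geometries, with $N_1$ asymmetric. Let $\phi_i\colon(N_1,x_i)\to(N_2,y_i)$ be germs of isomorphisms, where $x_i\to x$ and $y_i\to y$. Then there is an isomorphism $\phi$ between neighbourhoods of $x$ and $y$, with $\phi(x)=y$, whose germ at $x_i$ equals $\phi_i$ for infinitely many $i$.
\end{proposition}
\begin{proof}
Let $K_1,K_2$ be the closures of balls around $x,y$, and work in their coordinates. For $b=(u,w,L)\in K_1\times K_2\times\mathrm{GL}(\dim N_1,\RR)$, put
\[
\phi_b:=\exp_w\circ\, L\circ\exp_u^{-1}.
\]
Each germ of an isomorphism from a point of $K_1$ to a point of $K_2$ has this form. Let $\mathcal{J}$ be the set of all $b$ for which $\phi_b$ is an isomorphism near $u$.

Pull back the metric and the tensors by $\exp_u$. For some $\epsilon>0$, their components are analytic functions of $(u,v)$ on a neighbourhood of $K_1\times\{|v|\le\epsilon\}$. The same holds for $N_2$. Now $b\in\mathcal{J}$ says that the linear map $L$ carries the first set of components to the second on some neighbourhood of $0$. This is a first-order condition, so $\mathcal{J}$ is definable.

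\medskip
\noindent\textbf{Step 1: $\phi_b$ is locally constant on $\mathcal{J}$.}
Fix $b_0=(u_0,w_0,L_0)$. For $b$ near $b_0$, the maps $\phi_b$ are local diffeomorphisms on one connected neighbourhood $U$ of $u_0$ that contains $u$, and they depend analytically on $b$. By the identity theorem, $b\in\mathcal{J}$ iff $\phi_b$ preserves the structure on all of $U$. So $\mathcal{J}$ is closed.

Along an analytic path $b(t)$ in $\mathcal{J}$ near $b_0$, the vector field $(\dd\phi_{b(t)})^{-1}\partial_t\phi_{b(t)}$ on $U$ preserves the structure, and therefore vanishes. By (O2), $\phi_b|_U$ thus takes only finitely many values for $b\in\mathcal{J}$ near $b_0$. If $b_0\in\mathcal{J}$, continuity gives $\phi_b|_U=\phi_{b_0}|_U$ for all $b\in\mathcal{J}$ close enough to $b_0$.

\medskip
\noindent\textbf{Step 2: $\mathcal{J}$ is compact.}
Suppose that $L$ is unbounded on $\mathcal{J}$. By (O3) and (O2), there is a definable analytic path $(u(t),w(t),L(t))\in\mathcal{J}$, $0<t<t_0$, with $\|L(t)\|\ge1/t$. After decreasing $t_0$, each coordinate of $u$ and $w$ is monotone. These coordinates are bounded, so both paths have finite Euclidean length. The Christoffel symbols are bounded on $K_1$ and $K_2$. By Gr\"onwall's inequality, the parallel transports along $u$ and $w$ and their inverses are therefore uniformly bounded.

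By Step 1, locally in $t$ there is one isometry $\phi$ with $w(t)=\phi(u(t))$ and $L(t)=\dd_{u(t)}\phi$. So $L(t)$ intertwines the two parallel transports. Hence it is bounded, a contradiction. As $L$ is a linear isometry between tangent spaces over compact sets, $|\det L|$ is also bounded away from zero. So $\mathcal{J}$ is compact.

\medskip
A subsequence of the $1$-jets of the $\phi_i$ now converges to some $b\in\mathcal{J}$. By Step 1, $\phi:=\phi_b$ has the required property.
\end{proof}

In particular, let an asymmetric $N$ have two extensions $N_1,N_2$, and let a sequence in $N$ converge in both. Then the identification of $N\subseteq N_1$ with $N\subseteq N_2$ extends, along a subsequence, to neighbourhoods of the two limits.

\begin{example}
On $\RR\times\RR/2\pi\ZZ$, consider the Misner metrics $q_\pm=\pm2\,\dd t\,\dd\psi+t\,\dd\psi^2$. On the region $t<0$, the map $(t,\psi)\mapsto(t,\psi+2\log|t|)$ is an isometry from $q_+$ to $q_-$. It fixes the points $(-\e^{-\pi i},0)$, $i=1,2,\dots$, which converge to $(0,0)$, but its differential is unbounded along them. So Proposition \ref{prop:limit} fails without asymmetry.
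\end{example}

\subsection{The Canonical Extension}
\begin{proof}[Proof of Theorem \ref{D}]
For each continuation $N'$, let $\kappa\colon N'\to\hN$ send a point to the class of its germ. Give $\hN$ the finest topology for which all these maps are continuous. They are open, since an isomorphism of germs is defined on a neighbourhood. The space $\hN$ is connected by the definition of a continuation.
\begin{itemize}
\item \emph{$\hN$ is Hausdorff.} If $\kappa(x)$ and $\kappa(y)$ cannot be separated, then there are isomorphic germs at points $x_i\to x$ and $y_i\to y$. Proposition \ref{prop:limit} gives $\kappa(x)=\kappa(y)$.

\item \emph{$\hN$ is an orbifold.} Let $F_x$ be the automorphism group of the germ at $x\in N'$. It is finite, by Proposition \ref{prop:limit} with $x_i=y_i=x$. It acts linearly in normal coordinates, so there are arbitrarily small invariant balls $U$ around $x$. For small $U$, each isomorphism between germs at points of $U$ is the germ of an element of $F_x$. Otherwise we would get a sequence that contradicts Proposition \ref{prop:limit}. So $\kappa$ induces a homeomorphism $U/F_x\to\kappa(U)$. By construction, these charts are related by local isomorphisms.\footnote{$\hN$ is also second countable. Its linear frame bundle is Hausdorff, locally Euclidean, has at most two components, and is parallelized by the Levi-Civita connection. It thus carries a Riemannian metric, and is therefore second countable.}

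\item \emph{Uniqueness and embedding.} A local isomorphism $N'\to\hN$ is a map that lifts locally to isomorphisms into the charts. It sends each point to the class of its germ, so it equals $\kappa$. If $N$ has no non-trivial local automorphisms, then the open map $\kappa|_N$ is injective and all its groups $F_x$ are trivial.

\item \emph{Maximality.} Suppose that $\hN$ is a proper open subset of a connected Hausdorff orbifold geometry, and let $p$ be a boundary point. A chart at $p$ is a continuation of $N$. So $\kappa$ is defined and continuous near $p$, and it is the identity on $\hN$. A sequence in $\hN$ that converges to $p$ therefore also converges to $\kappa(p)$. Hence $p=\kappa(p)\in\hN$, a contradiction.
\end{itemize}

Now let $N$ be simply connected, with a Killing algebra $\mk$ whose centre is trivial. By Nomizu's theorem, a local Killing field that preserves a basis of $\mk$ extends to a central element of $\mk$. So the resulting geometry is asymmetric.

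Write a point of $\hN$ as $[x,\mu]$, where $x$ is a germ of a metric and $\mu$ maps $\mk$ to the corresponding germs of Killing fields. For $\xi\in\mk$, the local flow $F_t$ of $\mu(\xi)$ satisfies $F_t^*\mu(\eta)=\mu(\e^{t\,\ad_\xi}\eta)$. Hence
\[
[F_t(x),\mu]=[x,\mu\circ\e^{t\,\ad_\xi}]\qquad\text{for small }t.
\]
So replacing $\mu$ by $\mu\circ\e^{t\,\ad_\xi}$ turns $N$ into a continuation of itself for small $t$, and by iteration for all $t$. The right side thus defines a flow on $\hN$ for all $t\in\RR$, and this flow integrates $\xi$.
\end{proof}

\appendix
\section*{APPENDIX}

\section{Appendix to Sect.\ \ref{sec:prelim}}\label{app:ext}
\begin{proof}[Proof of Lemma \ref{lem:ext}]
1) Germs with different base points are separated by $\nu$. Consider two germs at $p$ that cannot be separated. Write the second as the zero set of an analytic submersion $f$. A small connected representative $D$ of the first overlaps $f^{-1}(0)$. So $f|_D=0$ by the identity theorem, and the germs are equal, as they have the same dimension.

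Second countability follows from the Poincar\'e--Volterra theorem \cite[Sect.\ 23]{Fo}: a connected, Hausdorff, locally Euclidean space is second countable if it admits a continuous map with discrete fibres to a second countable Hausdorff space. We apply it to $\nu$.

2) Tangency is given locally by analytic equations, and $\hS$ is connected. For $\xi\in\mh$ and $x\in\hS$, the path $t\mapsto\exp(t\xi)\cdot x$ in $\mathcal{S}$ is continuous, because locally in $t$ it consists of germs of one submanifold. So it stays in $\hS$.

3) Let $S$ be discretely generated. Then $\Gamma$ is countable, and the fixed set of each non-trivial element is closed and nowhere dense. By Baire's theorem, the germ at some point of $S$ has trivial stabilizer. By proper discontinuity, a small neighbourhood of it is disjoint from all its non-trivial translates. So $S$ is free.

If $S$ is exponential, then some $\xi\in\mh$ vanishes on no open piece $D$. For small $t\neq0$, the translate $\exp(t\xi)\cdot D$ overlaps $D$, and $\exp(t\xi)$ does not fix $D$ pointwise.
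\end{proof}

\section{Appendix to Sect.\ \ref{sec:class}}\label{app:mero}
\begin{proof}[Proof of Lemma \ref{lem:mero}]
In local coordinates, $\mt_x$ and $\mg_x$ are the kernels of matrices that are analytic on $X$. The maps $\Psi_j$ arise from them by linear algebra and differentiation. So Part 1) follows from (O1).

For Part 2), let $U\subseteq X$ be a small ball, and let $\mathcal{M}$ be the field of quotients of analytic functions on $U$. We claim that the components of $\Psi_j$ agree with elements of $\mathcal{M}$ on a dense open subset of $U$.

The two kernels have bases over $\mathcal{M}$, and these specialize to bases of $\mt_x$ and $\mg_x$ on a dense open set. The orthogonal projection onto the column space of a matrix $R$ with independent columns is $R(R^TR)^{-1}R^T$. This proves the claim for $j=0$. If $\xi(x)\in\mt_x$ has entries in $\mathcal{M}$, then so have the coordinates of $\xi(x)\cdot x\in T_xX$. Since $\mathcal{M}$ is closed under differentiation, \eqref{eq:gauss} gives the induction step.

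The fundamental fields of $\ma$ on $Z_j$ are rational maps without poles. So the components of $\delta\cdot\Psi_j$ lie in $\mathcal{M}$ as well. Each of the two functions is therefore the rank of a matrix that is continuous on $U\cap X_0$ and has entries in $\mathcal{M}$. Its maximum over $U\cap X_0$ is the rank over $\mathcal{M}$, and is attained on a dense open subset. This maximum is the same for any two intersecting balls, and $X$ is connected.
\end{proof}

\section{Appendix to Sect.\ \ref{sec:deco}}\label{app:branch}
\begin{proof}[Proof of Lemma \ref{lem:branch}]
We use the normalization of complex curve germs \cite[Sect.\ 6]{Ch}. The image of a non-constant holomorphic germ $(\CC,0)\to\CC^N$ is an irreducible curve germ. This curve has an injective holomorphic parametrization $\beta$, unique up to biholomorphisms of $(\CC,0)$. Each holomorphic germ from $(\CC,0)$ into the curve factors uniquely through $\beta$.

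Apply this to the complexification of $\gamma$ at $t\in I$. The image is invariant under complex conjugation. The conjugation lifts to an antiholomorphic involution of $(\CC,0)$, which is $z\mapsto\bar z$ in a suitable coordinate. Then $\beta$ is real, and so is the factor $\rho$ in $\gamma=\beta\circ\rho$, by its uniqueness. For the same reason, two real injective parametrizations differ by a real diffeomorphism. So $\gamma$ determines a unique branch at $t$. In the chart given by $\beta$, the resulting map $I\to\mathcal{C}$ is the analytic function $\rho$.

Suppose that two branches cannot be separated. Then they have the same base point, and their complex images meet in other points arbitrarily close to it. Being irreducible, these images coincide, and so do the branches. Thus $\mathcal{C}$ is Hausdorff. Its components are second countable by the Poincar\'e--Volterra theorem, so each is a line or a circle.
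\end{proof}

\end{document}
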